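\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\re}{\mathop{\rm Re}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large Exact interference contribution to the radiation\\
of a charged particle in a random stack of plates}\\[5mm]
{\bf Abstract}
\end{center}

The radiation of a charged particle crossing $N$ randomly spaced transparent plates is calculated from Maxwell's equations to all orders of multiple scattering. The mean intensity grows at most linearly with $N$, and its forward and backward values differ by an exponentially small amount. When the spread of the spacings is large compared with the wavelength, both values are found in closed form for arbitrary $N$, plate reflectivity and formation length, with an error estimate uniform in $N$. This gives the position and height of the backward peak and the exact size of its interference part. The backward intensity of an individual stack saturates with thickness, and the tail of its distribution is obtained.

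\section{Introduction}

A charge moving uniformly through a stack of dielectric plates emits transition radiation at every plate. If reflection of the emitted waves is neglected, the mean intensity of an irregular stack follows by adding the amplitudes of the plates [1]; random media in general are reviewed in [2]. Multiple scattering was included by Gevorkian [3]. His diffusion approximation gives an intensity proportional to $\gamma^2(L/l)^3$, where $\gamma$ is the Lorentz factor, $L$ the thickness of the stack and $l$ the mean free path. This approach underlies later work on diffusive radiation [4]. Gevorkian and Nieuwenhuizen [5] added the maximally crossed diagrams. They found a peak near the angle $\pi-\gamma^{-1}$, weaker than single scattering by a factor $(kl)^{-2}$, with $k$ the wave number.

Plane plates, however, conserve the transverse wave vector. Each direction of emission is therefore a one-dimensional problem, in which waves are localized. For an incident wave this situation is well understood: the mean transmission follows from harmonic analysis on the hyperbolic plane [6--8], and the mean intensity inside the medium is also known [9]. For radiation, the closest study is that of Gong et al.\ [10]. They solved Maxwell's equations numerically for random multilayers and saw that, away from the Brewster angle, the geometric mean of the intensity saturates with thickness.

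Here the disorder average of the radiation is carried out analytically. The new step is to average the transmission of the whole stack together with the transfer matrix between two of its plates. The main results are the bounds (\ref{general}), the closed formulas (\ref{S}) and (\ref{D}) with the error estimate (\ref{error}), and their consequences (\ref{peak}) and (\ref{IC}) for the backward peak. They confirm that the peak of [5] exists, but replace its magnitude and exclude the cubic law for transparent plane plates.

\section{Formulation of the Problem}

Plates of thickness $a$ and real dielectric constant $b\neq0$ lie in a medium with dielectric constant $\varepsilon_0>0$. Their centres are $0=z_1<\dots<z_N$. The spacings $d_j=z_{j+1}-z_j\ge a$ are independent, with a common density $p(d)$ of finite total variation $V$. The non-overlapping version of the model of [5] is
\begin{equation}\label{poisson}
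p(d)=ne^{-n(d-a)}\quad(d>a),\qquad V=2n .
\end{equation}
A charge $e$ moves along $z$ with velocity $v<c/\sqrt{\varepsilon_0}$. For $0<\theta<\pi/2$ put
\[
k=\frac{\omega\sqrt{\varepsilon_0}}{c},\quad k_0=\frac\omega v,\quad q=k\sin\theta,\quad \kappa=k\cos\theta,\quad \Delta=k_0-\kappa .
\]
The formation length is $1/\Delta$.

Only p-polarized waves are excited. Write the Fourier component of the magnetic field with transverse wave number $q$ as $(4\pi ieq/c)h(z)$. Maxwell's equations become
\begin{equation}\label{wave}
\left(\frac{h'}{\varepsilon}\right)'+\left(\frac{\omega^2}{c^2}-\frac{q^2}{\varepsilon}\right)h=\frac{e^{ik_0z}}{\varepsilon},
\end{equation}
with $h$ and $h'/\varepsilon$ continuous. Outside the plates $h$ is the sum of the particle's own field $h_0=e^{ik_0z}/(\kappa^2-k_0^2)$ and of free waves $Ae^{i\kappa z}+Be^{-i\kappa z}$. No free wave comes in from infinity. Let $F$ and $G$ be the amplitudes leaving the stack forward and backward. The Poynting flux gives the energy radiated per unit frequency and solid angle,
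\begin{equation}\label{int}
I(\theta)={\cal N}|F|^2,\qquad I(\pi-\theta)={\cal N}|G|^2,\qquad {\cal N}=\frac{e^2q^2\kappa^2}{\pi^2c\sqrt{\varepsilon_0}} .
\end{equation}

Consider first one plate centred at the origin. Let $y(z)$ be the source-free solution incident from the left, with the usual slab amplitudes $r$ and $t$. Put $R=|r|^2$ and $T=|t|^2=1-R$. Unitarity gives $rt^*=-r^*t$. We assume $R>0$, which excludes the Brewster angle and the transparency resonances of a plate.

Denote the values of $F,G$ for this plate by $f,g$, and let $w_0=|f|^2+|g|^2$. Green's identity for (\ref{wave}), with the solution $y(-z)$, gives
\begin{equation}\label{fg}
2i\kappa f=\frac{\varepsilon_0}{b}\int_{-a/2}^{a/2}y\,e^{-ik_0z}dz
+i\,\frac{e^{i\Delta a/2}-te^{-i\Delta a/2}}{\Delta}
+i\,\frac{re^{i(k_0+\kappa)a/2}}{k_0+\kappa}.
\end{equation}
The amplitude $g$ follows by $k_0\to-k_0$.

Both (\ref{wave}) and $h_0$ are invariant under $h(z)\to h^*(-z)$. This operation turns the radiating solution into one with incoming amplitudes $f^*,g^*$ and no outgoing waves. Hence
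\begin{equation}\label{PT}
S\binom{f^*}{g^*}=-\binom fg,\qquad S=\begin{pmatrix}t&r\\ r&t\end{pmatrix}.
\end{equation}

\section{Green's Function}

Let $\Psi_j^\mp=(A_j^\mp,B_j^\mp)^{\rm T}$ be the free amplitudes to the left and right of plate $j$, referred to $z_j$. With $c_j=e^{ik_0z_j}$,
\begin{equation}\label{scat}
\binom{A_j^+}{B_j^-}=S\binom{A_j^-}{B_j^+}+c_j\binom fg .
\end{equation}
Equivalently, $\Psi_j^+=M\Psi_j^-+c_js$ and $\Psi_{j+1}^-=Y_j\Psi_j^+$, where
\begin{equation}\label{M}
M=\begin{pmatrix}1/t^*&r/t\\ -r/t&1/t\end{pmatrix},\qquad
s=-\binom{f^*/t^*}{g/t},\qquad Y_j={\rm diag}(e^{i\kappa d_j},e^{-i\kappa d_j}).
\end{equation}
The matrices $M$ and $Y_j$ have unit determinant and preserve the flux form $J={\rm diag}(1,-1)$. Moreover $M^{-1}=M^*$ (entrywise conjugate), and $M^{-1}s=-s^*$ by (\ref{PT}).

Take the source-free state of the stack with a unit wave incident from the left. Let $\alpha_j,\beta_j$ be its amplitudes arriving at plate $j$ from the left and right. Its Wronskian with $\Psi$ jumps by $-c_j(g\alpha_j+f\beta_j)$ at plate $j$. Therefore
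\begin{equation}\label{recip}
G=\sum_jc_j\phi_j,\qquad \phi_j=g\alpha_j+f\beta_j .
\end{equation}
In the same way $F=\sum_jc_j\tilde\phi_j$, with $\tilde\phi_j$ built from the state incident from the right.

Define the Green's function ${\cal G}_{j'j}$ as the value of $fA^-_{j'}+gB^+_{j'}$ when $c_j=1$ and all other sources vanish. By (\ref{PT}) and (\ref{scat}), the net flux leaving plate $j$ is $|c_j|^2w_0-2\re[c_j^*(fA_j^-+gB_j^+)]$. The sum over $j$ equals $|F|^2+|G|^2$. This holds for arbitrary complex $c_j$, so
\begin{equation}\label{ward}
\phi_j\phi_{j'}^*+\tilde\phi_j\tilde\phi_{j'}^*=w_0\delta_{jj'}-{\cal G}_{j'j}-{\cal G}_{jj'}^* .
\end{equation}

Each gap carries two phases, $\zeta_j=e^{2i\kappa d_j}$ and $x_j=\Delta d_j$. Put $\chi=\av{e^{-ix_j}}$. For any function $\Phi$, the averages $\av{\Phi(\zeta)}$ and $\av{e^{-ix}\Phi(\zeta)}$ are the uniform averages over the unit circle of $p_0\Phi$ and $p_1\Phi$. Here
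\[
p_1(\zeta)=\frac\pi\kappa\sum_{d:\;e^{2i\kappa d}=\zeta}p(d)e^{-i\Delta d},
\]
and $p_0$ is the same sum with $\Delta=0$.

These are Riemann sums with step $\pi/\kappa$. Replacing $p$ by its midpoint value in each cell gives $|\chi-p_1\sin\vartheta/\vartheta|\le\pi V/\kappa$, where $\vartheta=\pi\Delta/2\kappa$. For $\Delta\le\kappa$ we have $\sin\vartheta/\vartheta\ge2/\pi$, $1-\sin\vartheta/\vartheta\le\vartheta^2/6$ and $|\chi|\le V/\Delta$. Thus
\begin{equation}\label{eps}
|p_0-1|\le\epsilon\ \ \mbox{always},\qquad |p_1-\chi|\le\epsilon\ \ \mbox{for }\Delta\le\kappa,\qquad \epsilon=\frac{2\pi V}{\kappa}.
\end{equation}
The \emph{random-phase ensemble} is the one in which $\zeta_j$ is uniform and independent of $x_j$, so that $p_0=1$ and $p_1=\chi$. The formation length remains arbitrary in it.

We need three estimates. Throughout, $C$ denotes constants independent of $N$ and of the plate indices.

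The first concerns the transmission amplitude $t_m$ of $m$ consecutive plates; we write $T_m=|t_m|^2$. The argument is of the Kunz--Souillard type [11]. Let ${\bf e}(\psi)=(e^{i\psi},e^{-i\psi})^{\rm T}$ and $\eta=e^{-2i\psi}$. Then
\begin{equation}\label{u}
M{\bf e}(\psi)=u\,{\bf e}(\hat\psi),\qquad ue^{i(\hat\psi-\psi)}=\frac{1-r^*\eta}{t^*},\qquad \frac{d\hat\psi}{d\psi}=\frac1{u^2},
\end{equation}
with $u(\psi)>0$. The last relation follows from $\det M=1$. Along the stack $\psi_{j+1}=\hat\psi_j+\kappa d_j$, and ${\bf e}(\psi_1)$ is stretched by $\prod_ju(\psi_j)$. The transfer matrix of $m$ plates has norm at most $2/|t_m|$. Hence $|t_m|\le2\prod_ju(\psi_j)^{-1}$, and averaging over $\psi_1$ as well gives
\[
\av{|t_m|}\le2\,(1,{\sf U}({\sf KU})^{m-1}1).
\]
The operators act on $\pi$-periodic functions with the normalized $L^2$ product. The operator ${\sf U}\Phi=u^{-1}\Phi(\hat\psi)$ is unitary, and ${\sf K}\Phi=\av{\Phi(\psi+\kappa d)}$.

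Since $u$ is not constant, $\lambda_0\equiv(1,{\sf U}1)<1$. Since $d$ has a density, ${\sf K}$ has norm less than one on the functions of zero mean. If $\|{\sf KUK}\|$ were equal to one, then along a maximizing sequence both ${\sf K}\Phi$ and ${\sf UK}\Phi$ would approach constants of unit modulus. That would force $\lambda_0=1$. So $\|{\sf KUK}\|<1$, and
\begin{equation}\label{E1}
\av{|t_m|}\le C\lambda^m,\qquad\lambda<1 .
\end{equation}

The other two estimates use the composition of two blocks I and II separated by a gap with phase $\zeta$. The incident wave produces in the gap a right-moving intensity $T_{\rm I}/|1-r_{\rm I}r_{\rm II}\zeta|^2$, and the total transmission is $T_{\rm II}$ times this. The uniform average of the intensity is $T_{\rm I}/(1-R_{\rm I}R_{\rm II})$. So averaging over this one gap gives
\begin{equation}\label{onegap}
\av{\mbox{intensity}}\le1+\epsilon,\qquad \av{\mbox{transmission}}\le(1+\epsilon)\min(T_{\rm I},T_{\rm II}).
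\end{equation}

Let $m=j'-j>0$. We have $|\beta_j|\le|t\alpha_j|/(1-|r|)$, so $|\phi_j|\le C\sqrt{w_0}\,|\alpha_j|$. Also
\[
|\alpha_j\alpha_{j'}|=|\alpha_j|^2\,\frac{|t_m|}{|1-\varrho\zeta_{j'-1}|},\qquad 1-|\varrho|\ge\frac{T_m}{2}.
\]
Here $t_m$ refers to plates $j,\dots,j'-1$, and $\varrho$ is the product of the reflection amplitudes of this block and of the plates beyond it.

Average $|\alpha_j|^2$ over $\zeta_{j-1}$ by (\ref{onegap}). Next use
$|1-\varrho\zeta|^{-1}\le(2/T_m)^{1/4}|1-\varrho\zeta|^{-3/4}$, where the last factor has a bounded average over $\zeta_{j'-1}$. What remains is $C\av{|t_m|^{1/2}}$, which is controlled by (\ref{E1}). The mirror argument applies to $\tilde\phi$, and the case $m=0$ follows directly from (\ref{onegap}). Thus
\begin{equation}\label{E2}
\av{|\phi_j\phi_{j'}|+|\tilde\phi_j\tilde\phi_{j'}|}\le Cw_0\lambda^{m/2}.
\end{equation}
Only the gaps $j-1,\dots,j'$ were averaged, and the bound is uniform in all the others.

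Finally let $M_{j'j}=(MY_{j'-1})\cdots(MY_j)$, with $M_{jj}=1$. Cut the stack after plates $j$ and $j'$ into blocks I, II, III. Applying (\ref{onegap}) at both cuts bounds the average of $T_N$ by $C\min(T_{\rm I},T_{\rm II},T_{\rm III})$. Since $\|M_{j'j}\|\le2/|t_{\rm II}|$, and one of the blocks has at least $N/3$ plates,
\begin{equation}\label{E3}
\av{T_N\|M_{j'j}\|}\le C\av{\min(|t_{\rm I}|,|t_{\rm II}|,|t_{\rm III}|)}\le C\lambda^{N/3}.
\end{equation}

For uniform phases ${\sf K}$ is the projector on constants. In that case (\ref{E1}), (\ref{E2}) and (\ref{E3}) hold with $\lambda=\lambda_0$ and with $C$ depending only on $R$.

\section{The Radiation Intensity}

We treat the sum and the difference of the two intensities separately. The sum is given by (\ref{recip}) and (\ref{ward}).

For the difference, let ${\cal M}=M_{N1}M$ and $\sigma=\sum_jc_jM_{Nj}s$. Then $(F,0)^{\rm T}={\cal M}(0,G)^{\rm T}+\sigma$, whence
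\[
|G|^2=T_N|\sigma_2|^2,\qquad |F|^2=T_N|({\cal M}^{-1}\sigma)_1|^2 .
\]
From $M^{-1}=M^*$, $Y_j^{-1}=Y_j^*$ and $M^{-1}s=-s^*$ we get
\[
{\cal M}^{-1}\sigma=-e^{ik_0z_N}\Big[\sum_je^{ik_0(z_N-z_j)}(MY_1)\cdots(MY_{j-1})s\Big]^* .
\]
The bracket is the vector $\sigma$ of the stack with its spacings in reverse order. That stack has the same $T_N$ and the same probability. Consequently $\av{|F|^2}=\av{T_N|\sigma_1|^2}$, and
\begin{equation}\label{diff}
\av{|F|^2-|G|^2}=\av{T_N\,\sigma^\dagger J\sigma}
=N\,\frac{|f|^2-|g|^2}{T}\av{T_N}+2\re\sum_{j<j'}\av{T_N\,c_jc_{j'}^*\,s^\dagger JM_{j'j}s}.
\end{equation}
The estimates (\ref{E2}) and (\ref{E3}) now give our first result. \emph{For every density $p$ of finite variation, and for all $N$,}
\begin{equation}\label{general}
\av{|F|^2+|G|^2}\le Cw_0N,\qquad \big|\av{|F|^2-|G|^2}\big|\le Cw_0N^2\lambda^{N/3}.
\end{equation}
No assumption on the concentration or strength of the plates enters here. In particular the mean intensity cannot grow as $L^3$.

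We next evaluate both averages in the random-phase ensemble.

A wave scattered from plate $j$ to plate $j'$ crosses the gaps between them an odd number of times, and all other gaps an even number of times. So $e^{-i\kappa|z_{j'}-z_j|}{\cal G}_{j'j}$ depends only on the $\zeta_i$. It is analytic for $|\zeta_i|\le1$. Indeed, its denominators are of the form $1-r_{\rm I}r_{\rm II}\zeta$, and adding a plate maps a reflection amplitude $r'$ to
\begin{equation}\label{mobius}
\frac t{t^*}\,\frac{\xi-r^*}{1-r\xi},\qquad \xi=\zeta r',
\end{equation}
which stays inside the unit circle.

Uniform averaging over $\zeta_{j-1},\dots,\zeta_{j'}$ therefore amounts to setting them to zero, whatever the other phases are. Only the direct path survives. For $m=j'-j>0$ this gives $\av{c_jc_{j'}^*{\cal G}_{j'j}}=f^2t^{m-1}\chi^m$. The term $c_{j'}c_j^*{\cal G}_{jj'}$ contains the extra factor $\zeta_j\cdots\zeta_{j'-1}$ and averages to zero, as does ${\cal G}_{jj}$. By (\ref{ward}), the mean of $|F|^2+|G|^2$ is
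\begin{equation}\label{S}
\boxed{\;{\cal S}_N=Nw_0-2\re\Big[f^2\chi\sum_{m=1}^{N-1}(N-m)(t\chi)^{m-1}\Big]\;}
\end{equation}
For a thick stack,
\begin{equation}\label{w}
{\cal S}_N=Nw+O(w_0),\qquad w=w_0-2\re\frac{\chi f^2}{1-t\chi}.
\end{equation}

For the difference put $Z_i={\rm diag}(1,\zeta_i^*)$. We have $s^\dagger JM=-s^{\rm T}J$ and $e^{-ik_0d_i}Y_i=e^{-ix_i}Z_i$. So the pair term in (\ref{diff}) equals $-\chi^m\av{T_NW}$, with
\[
W=s^{\rm T}JZ_{j'-1}MZ_{j'-2}\cdots MZ_js .
\]
As for the mean transmission [6,8], we expand $T_N$ in conical functions. Mehler's formula and Laplace's integral [12] read
\[
\frac2{1+\cosh\rho}=\int_0^\infty d{\sf m}(\nu)\,P_{-\mu}(\cosh\rho),\qquad
P_{-\mu}(\cosh\rho)=\int_0^{2\pi}\frac{d\varphi}{2\pi}(\cosh\rho+\sinh\rho\cos\varphi)^{-\mu},
\]
where
\[
\mu=\tfrac12-i\nu,\qquad d{\sf m}(\nu)=\frac{2\pi\nu\sinh\pi\nu}{\cosh^2\pi\nu}\,d\nu .
\]
Take $\cosh\rho=2/T_N-1$. The squared stretching factor of ${\cal M}$ is then $\cosh\rho+\sinh\rho\cos(2\psi_1+{\rm const})$, so
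\begin{equation}\label{mehler}
T_N=\int_0^\infty d{\sf m}(\nu)\int_0^{2\pi}\frac{d\psi_1}{2\pi}\prod_{i=1}^Nu(\psi_i)^{-2\mu}.
\end{equation}
In the random-phase ensemble $\psi_1,\dots,\psi_N$ are independent and uniform modulo $\pi$.

The quantity $W$ also factorizes over the plates if we use a frame that moves with ${\bf e}(\psi)$. Let a dot denote $d/d\psi$, and set
\[
U(\psi)=e^{-i\psi}({\bf e},\dot{\bf e})=\begin{pmatrix}1&i\\ \eta&-i\eta\end{pmatrix}.
\]
Then $Z_i=U(\psi_{i+1})U(\hat\psi_i)^{-1}$. Differentiating (\ref{u}) gives
\[
K(\psi)\equiv U(\hat\psi)^{-1}MU(\psi)=e^{i(\hat\psi-\psi)}\begin{pmatrix}u&\dot u\\0&1/u\end{pmatrix}.
\]
Hence
\begin{equation}\label{fact}
W=s^{\rm T}JU(\psi_{j'})\;K(\psi_{j'-1})\cdots K(\psi_{j+1})\;U(\hat\psi_j)^{-1}s .
\end{equation}

It remains to average over one plate. Write $[\Phi]_\nu=\int_0^{2\pi}u^{-2\mu}\Phi\,d\psi/2\pi$. Binomial expansion of (\ref{u}) gives
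\begin{equation}\label{hyp}
\begin{aligned}
P(\nu)&=[1]_\nu=T^\mu\,{}_2F_1(\mu,\mu;1;R),\\
\Lambda(\nu)&=[ue^{i(\hat\psi-\psi)}]_\nu=(T^\mu/t^*)\,{}_2F_1(\mu-1,\mu;1;R),\\
E(\nu)&=[\eta]_\nu=r\mu T^\mu\,{}_2F_1(\mu,\mu+1;2;R).
\end{aligned}
\end{equation}
Note that $|P(\nu)|\le P(0)=\lambda_0$. Euler's transformation shows that $P$ and $E/\mu$ are even in $\nu$, so
\begin{equation}\label{euler}
(1-\mu)E(\nu)=\mu E(-\nu).
\end{equation}

Because $M^{-1}=M^*$, the substitution $\psi\to-\hat\psi$ sends $\hat\psi\to-\psi$, $u\to1/u$ and $d\psi\to d\psi/u^2$. It yields
\[
[u^{-1}e^{i(\hat\psi-\psi)}]_\nu=\Lambda(-\nu),\qquad [e^{2i\hat\psi}]_\nu=E(-\nu).
\]
Integration by parts, using $u^{-2\mu}\dot u=(2i\nu)^{-1}d(u^{2i\nu})/d\psi$ and (\ref{u}), gives
\[
[\dot u\,e^{i(\hat\psi-\psi)}]_\nu=\frac{\Lambda(\nu)-\Lambda(-\nu)}{2\nu}.
\]
Therefore
\[
[K]_\nu=\Lambda(\nu)\Pi+\Lambda(-\nu)(1-\Pi),\qquad \Pi=\Pi^2=\begin{pmatrix}1&1/(2\nu)\\0&0\end{pmatrix}.
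\]

Introduce
\begin{equation}\label{Gamma}
\Gamma(\nu)=s_1P(\nu)-s_2E(\nu)=\frac gt\,E(\nu)-\frac{f^*}{t^*}\,P(\nu).
\end{equation}
The averages of the two end factors in (\ref{fact}) are
\[
{\bf l}=\Big(\Gamma(\nu),\ i(s_1P+s_2E(\nu))\Big),\qquad
{\bf r}=\tfrac12\Big(s_1P+s_2E(-\nu),\ -i\Gamma(-\nu)\Big)^{\rm T}.
\]
With (\ref{euler}) one finds
\[
{\bf l}\,\Pi\,{\bf r}=\frac{1-\mu}{2i\nu}\,\Gamma(\nu)^2,\qquad
{\bf l}\,(1-\Pi)\,{\bf r}=\frac{\mu}{-2i\nu}\,\Gamma(-\nu)^2 .
\]
These two terms are exchanged by $\nu\to-\nu$, so they combine into one integral over the whole line. Each of the remaining $N-m-1$ plates contributes a factor $P$. The mean of $|F|^2-|G|^2$ is thus
\begin{equation}\label{D}
\boxed{\;
\begin{aligned}
{\cal D}_N={}&N\,\frac{|f|^2-|g|^2}{T}\,{\cal T}_N\\
&-2\re\sum_{m=1}^{N-1}(N-m)\chi^m\int_{-\infty}^\infty d\nu\,
\frac{\pi(\nu-\frac i2)\sinh\pi\nu}{\cosh^2\pi\nu}\;\Gamma^2\Lambda^{m-1}P^{N-m-1}
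\end{aligned}\;}
\end{equation}
Here ${\cal T}_N=\int_0^\infty d{\sf m}\,P^N\le\lambda_0^N$ is the known mean transmission [8].

Finally we return to the actual distribution of spacings. Every pair term above is $e^{-i(x_j+\dots+x_{j'-1})}$ times a function of the $\zeta_i$. By (\ref{eps}), replacing $p_0,p_1$ by $1,\chi$ in $\ell$ gaps changes its average by at most $(1+\epsilon)^\ell-1$ times the uniform average of its modulus.

For the sum we need $\ell\le m+2$ and use (\ref{E2}). For the difference we need $\ell<N$ and use (\ref{E3}). Summing over pairs gives the main result. \emph{If $\Delta\le\kappa$ and $1+\epsilon\le\lambda_0^{-1/6}$, then for all $N$}
\begin{equation}\label{error}
\big|\av{|F|^2+|G|^2}-{\cal S}_N\big|\le C\epsilon w_0N,\qquad
\big|\av{|F|^2-|G|^2}-{\cal D}_N\big|\le C\epsilon w_0N^3\lambda_0^{N/6},
\end{equation}
\emph{with $C$ depending only on $R$.} Up to these errors,
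\[
\av{I(\theta)}=\tfrac12{\cal N}({\cal S}_N+{\cal D}_N),\qquad \av{I(\pi-\theta)}=\tfrac12{\cal N}({\cal S}_N-{\cal D}_N).
\]

As a check, let $r\to0$. Then $P=1$, $\Lambda=t$, $\Gamma=f$ and $f^2=-t|f|^2$. The backward intensity becomes ${\cal N}N|g|^2$, and the forward one becomes the usual sum for an irregular stack without reflections [1].

\section{Interference Contribution}

Let $\gamma=(1-\varepsilon_0v^2/c^2)^{-1/2}\gg1$ and $\theta\sim\gamma^{-1}$, at fixed $ka$ and $b$. Then $\Delta\simeq k(\theta^2+\gamma^{-2})/2$, and (\ref{fg}) reduces to
\begin{equation}\label{rel}
f\simeq\frac{1-t}{2\kappa\Delta},\qquad g\simeq-\frac r{2\kappa\Delta},
\end{equation}
with $r,t$ taken at normal incidence. Using $|1-t|^2+R=2\re(1-t)$, we obtain from (\ref{w})
\[
w\simeq\frac1{2\kappa^2\Delta^2}\re\frac{(1-t)(1-\chi)}{1-t\chi}.
\]

For the distribution (\ref{poisson}), take $n/k\to0$ at fixed $\gamma^2n/k$. Then $\epsilon\to0$ and $\chi\to n/(n+i\Delta)$. In a thick stack ${\cal D}_N$ is exponentially small, so
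\begin{equation}\label{peak}
\av{I(\pi-\theta)}\simeq\frac{e^2}{\pi^2c\sqrt{\varepsilon_0}}\;
\frac{N\theta^2\re(1-t)}{|\theta^2+\Theta|^2},\qquad
\Theta=\frac1{\gamma^2}-\frac{2in}{k}(1-t).
\end{equation}
The relative error is $O(n/k)+O(1/N)$.

The backward peak is thus as high as the forward one. Its position and height are
\[
\theta=|\Theta|^{1/2},\qquad
I_{\max}=\frac{e^2}{\pi^2c\sqrt{\varepsilon_0}}\,\frac{N\re(1-t)}{2(|\Theta|+\re\Theta)}.
\]
For $\gamma^2\ll k/(n|1-t|)$ it lies at $\pi-\gamma^{-1}$, as in [5], and grows as $\gamma^2$. At higher energies its position and height saturate. For weak plates with $b>\varepsilon_0$ it then becomes the mirror image of the Cherenkov cone of the averaged medium.

To isolate the part due to interference, we subtract the result of radiative transfer theory. We do this in the random-phase ensemble with $\chi=0$, where the plates radiate incoherently. This corresponds to a formation length much shorter than the spread of the spacings.

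Let $i_j^\pm$ be the right- and left-moving intensities in gap $j$, with $i_0^+=i_N^-=0$. The transfer equations are
\[
i_j^+=Ti_{j-1}^++Ri_j^-+|f|^2,\qquad i_{j-1}^-=Ri_{j-1}^++Ti_j^-+|g|^2 .
\]
The flux $Q_j=i_j^+-i_j^-$ increases by $w_0$ at each plate. The sum $i_j^++i_j^-$ increases by $[|f|^2-|g|^2-R(Q_j+Q_{j-1})]/T$. Summing over $j$ gives $i_N^++i_0^-=Nw_0$ and
\[
i_N^+-i_0^-=N\,\frac{|f|^2-|g|^2}{T}\,\frac T{T+NR}.
\]

These are (\ref{S}) and (\ref{D}) at $\chi=0$, except that the ray transmission $T/(T+NR)$ stands in place of ${\cal T}_N$. The contribution of all interference processes is therefore
\begin{equation}\label{IC}
\boxed{\;I^C(\pi-\theta)=-I^C(\theta)={\cal N}\,\frac{N(|f|^2-|g|^2)}{2T}\left[\frac T{T+NR}-{\cal T}_N\right]\;}
\end{equation}
Interference thus moves radiation between the two directions without changing the mean total.

The bracket vanishes for $N=1,2$ and is positive for $N\ge3$. Indeed, ${\cal T}_{N+1}=\av{TT_N/(T+RT_N)}$. The function being averaged is increasing and strictly concave in $T_N$, and its iterates give the ray transmission. Positivity follows from Jensen's inequality.

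For $N\to\infty$, (\ref{IC}) tends to ${\cal N}(|f|^2-|g|^2)/2R$. With (\ref{rel}) this is
\begin{equation}\label{ICrel}
I^C(\pi-\theta)\simeq\frac{e^2}{2\pi^2c\sqrt{\varepsilon_0}}\left(\frac{|1-t|^2}{R}-1\right)\frac{\theta^2}{(\theta^2+\gamma^{-2})^2}.
\end{equation}
In the Born approximation $|1-t|^2/R=(ka/\sin ka)^2>1$. So the interference term has a maximum at $\pi-\gamma^{-1}$, accompanied by an equal depletion of the forward peak.

For weak plates $P^N\simeq e^{-(1/4+\nu^2)NR}$. The ratio of (\ref{IC}) to the single scattering intensity ${\cal N}N|f|^2$ then depends only on $NR$ and $|g/f|$, and is of order unity when $NR\sim1$ and $ka\gg1$. The suppression factor $(kl)^{-2}$ of [5] is absent.

\section{Fluctuations of the Intensity}

The linear growth of the mean does not describe an individual thick stack. Add one plate at the exit side. The wave returning to the first $N$ plates has modulus at most $(|g|+|F_N|)/(1-|r|)$, so
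\[
|G_{N+1}-G_N|\le|t_N|\,\frac{|g|+|F_N|}{1-|r|}.
\]
By the Schwarz inequality, (\ref{E1}) and (\ref{general}), the mean of the right side is at most $C\sqrt{Nw_0}\,\lambda^{N/2}$. Hence, for every admissible $p$, $G_N$ converges almost surely to a finite limit $G_\infty$, and $\av{|G_\infty|}<\infty$. This proves for the present model a saturation of the kind seen numerically in [10].

The reflection amplitude of the stack also converges, since its increments are at most $CT_N$. Its limit $r_\infty$ has unit modulus.

We now find the tail of $|G_\infty|^2$ in the random-phase ensemble. Let $X=G_\infty/r_\infty$, and let primes refer to the stack without its first plate. The variable $\xi=\zeta_1r_\infty'$ is uniform and independent of $x_1$ and $X'$. Equation (\ref{scat}) for the first plate, together with (\ref{PT}) and (\ref{mobius}), gives
\[
G_\infty=g+\frac{t\xi\,(f+e^{ix_1}X')}{1-r\xi},\qquad
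X=\frac{t^*e^{ix_1}X'-f^*+(t^*/t)g\xi^*}{1-r^*\xi^*}.
\]
The second relation yields $\av X=-f^*/(1-t^*\chi^*)$.

Put ${\cal A}=T/|1-r\xi|^2$. This is the Poisson kernel at the point $r^*$, so $\av{\cal A}=1$ and $\av{{\cal A}\ln{\cal A}}=\ln T-2\ln T=\ln(1/T)$. The difference $|X|^2-{\cal A}|X'|^2$ grows only linearly with $|X'|$ and is therefore integrable. The first relation gives its mean:
\[
\av{|X|^2-{\cal A}|X'|^2}=w_0+2\re\big(f^*\chi^*\av X\big)=w .
\]

We use Goldie's implicit renewal theorem [13] with exponent one. Let ${\cal Y},{\cal Y}'\ge0$ have the same distribution, and let ${\cal A}>0$ be bounded and independent of ${\cal Y}'$. Suppose that $\av{\cal A}=1$, that $\ln{\cal A}$ is non-arithmetic, and that $\av{|{\cal Y}-{\cal AY}'|}<\infty$. The theorem states that
\[
\lim_{y\to\infty}y\,{\rm Prob}({\cal Y}>y)=\frac{\av{{\cal Y}-{\cal AY}'}}{\av{{\cal A}\ln{\cal A}}}.
\]
All the conditions hold for ${\cal Y}=|X|^2$. For the semi-infinite stack we conclude that
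\begin{equation}\label{tail}
\lim_{I\to\infty}I\;{\rm Prob}\big(I(\pi-\theta)>I\big)=\frac{{\cal N}w}{\ln(1/T)} .
\end{equation}

The right side is the mean emission per plate multiplied by the localization length $1/\ln(1/T)$, measured in plates [7]. The exponent is the same as for the Wigner delay time, where it arises from a similar random recursion [14]. For $w>0$ the limiting distribution has an infinite mean. This is how saturation in each sample coexists with the linear growth (\ref{w}).

\section{Summary}

The forward and backward radiation of a charge crossing a random stack has been averaged with all orders of interference retained. The mean is at most linear in the thickness, and a thick stack shares it equally between the two directions. For widely spread spacings it is given by (\ref{S}) and (\ref{D}). The resulting backward peak is (\ref{peak}). For incoherently radiating plates its interference part is (\ref{IC}), which is proportional to the difference between the ray and wave transmissions of the stack.

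The plates were taken to be identical, plane, infinite and lossless. The closed formulas are established for small $\epsilon$, and for denser stacks only the bounds (\ref{general}) and the saturation are proved. The tail (\ref{tail}) is proved in the random-phase ensemble. Absorption and roughness, which may matter in the experiment of [4], are not covered.

\end{document}
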